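# Forecasting Uncertain Events with Unknown Risk Attitudes

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a mechanism for pooling the forecasts of $N$ people with conditionally independent information, when each person distorts her beliefs in an unknown monotone way. After $T$ resolved events, its expected Kullback-Leibler distance from the omniscient prediction is of order at most $(N\log(eN)/T)^{2/3}$, for any fixed number of states. The bound holds for every prior and every signal structure, and the mechanism needs neither a market nor a model of utility. We prove that no aggregation function does better, even for ordinary risk averse forecasters. Accuracy $\varepsilon$ therefore takes exactly of order $N\log(eN)/\varepsilon^{3/2}$ events.

---

## Introduction

A group usually knows more about an uncertain event than any of its members. If the members hold independent evidence and state their beliefs correctly, Bayes' rule recovers all of that knowledge. In practice they do not state their beliefs correctly. They hedge, they have stakes in the outcome, and they misjudge the strength of their evidence.

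Chen, Fine and Huberman [1] addressed this problem in two stages. A market first measures each person's risk attitude and turns it into an exponent. Later reports are raised to these exponents and multiplied. In laboratory experiments the product was much closer to the omniscient prediction than either the market or the best individual. The method has no performance guarantee, however, and one exponent can undo only one shape of distortion.

Later work has taken two directions. One repairs the elicitation, by adapting the payments to a known utility [2], measuring the utility separately [3], or paying in lottery tickets [4]. These methods do not remove stakes in the outcome [5] or errors in the beliefs themselves. The other direction learns from past outcomes. For truthful, conditionally independent forecasters with an unknown prior, Babichenko and Garber [6] gave a learning algorithm, and Lin and Chen [7] showed that $\tilde O(1/\varepsilon^2)$ events suffice for squared error $\varepsilon$. Neyman and Roughgarden [8] learn exponents that compete with the best fixed exponents, assuming calibrated forecasters. Turner et al. [9] found empirically that it works well to recalibrate each person with a two-parameter curve and then average log odds.

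In this paper we drop both the assumption of truthful reports and the parametric form of the correction, and we keep the omniscient prediction as the benchmark. We construct a mechanism with a finite-sample guarantee and prove a matching lower bound in both $N$ and $T$. To our knowledge, neither bound was previously known.[^1]

[^1]: For one forecaster the exponent $2/3$ is the classical rate of isotonic regression [10], which also has an online version [11]. Additive isotonic models have been studied asymptotically for a fixed number of variables [12]. Adding up $N$ one-dimensional errors would suggest the rate $N/T^{2/3}$, and hence $N^{3/2}$ events. Our result shows that $N\log N$ events are necessary and sufficient, without bounds on the odds.

## Aggregation Mechanism Design

There are $K$ states and $N$ forecasters. Events are independent and identically distributed. In each event a state $Y$ is drawn from an unknown prior with positive probabilities. Each forecaster then sees a signal, and the signals are independent given $Y$. Their distributions are arbitrary and unknown.

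We begin with two states, 0 and 1. As in [1], a forecaster reports a probability and is paid $c_1+c_2\log x$, where $x$ is the probability she gave to the realized state and $c_2>0$. Let $X_i$ be the probability that forecaster $i$ gives to state 1. Write $\sigma(z)=1/(1+e^{-z})$, let $F_0$ be the prior log odds, and define $F_i$ by

$$\sigma(F_i(x))=P(Y=1\mid X_i=x).$$

By Bayes' rule, the log odds given all the reports are

$$L=F_0+\sum_{i=1}^N\big(F_i(X_i)-F_0\big).\tag{1}$$

The aggregation function of [1] takes $F_i(x)=\beta_i\log\frac{x}{1-x}$. Appendix 1 shows that this is correct under constant absolute risk aversion, but that other concave utilities produce quite different curves. If $F_i$ is not proportional to the reported log odds at two reports that occur, even a single forecaster leaves an error that no exponent removes.

What survives in general is that stronger evidence produces a higher report. This holds for utilities that depend on the state, for mistaken priors, and for over- or underreaction to evidence. It is the only behavioral property we use.

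With three or more states the reporting game must change, because Theorem 3 below shows that the game of [1] cannot be calibrated uniformly over utilities. We instead ask, for each pair $\{s,t\}$, for the probability of $s$ given that $s$ or $t$ occurs. One pair is then drawn at random. If it contains the true state, the forecaster is paid by the logarithmic rule on that pair. Otherwise she receives a flat fee. Her expected utility is a sum over pairs, so she treats each pair as a two-state game. Our assumption is the following.

> **Monotone reporting.** For each forecaster and each pair $\{s,t\}$, the report is a strictly increasing function of the correct posterior probability of $s$, given her signal and $Y\in\{s,t\}$.

These functions are unknown and may differ across people and pairs. The report is arbitrary when her signal excludes both states.

## Procedural Overview

We have a record of $T$ resolved events. For two states, split off two halves of $n=\lfloor T/2\rfloor$ events each. If $n=0$, predict $1/2$.

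**Stage 1: recalibration.** Let $n_{iy}[u,v]$ count the events in the first half with $Y=y$ and $X_i\in[u,v]$. Set

$$\hat F_i(x)=\max_{u\le x}\ \min_{v\ge x}\ \log\frac{n_{i1}[u,v]+1}{n_{i0}[u,v]+1}.\tag{2}$$

This is isotonic calibration [13, 14] with one artificial outcome of each kind placed at $x$, a device close to that of Venn–Abers predictors [15].

**Stage 2: pooling.** Consider the candidate predictors

$$\sigma\Big(\theta+\kappa\sum_i\hat F_i(X_i)\Big),\tag{3}$$

where $\kappa\in\{0,1\}$ and $\theta$ is a multiple of $1/n$ in $[-n^2,n^2]$. Start with equal weights on the candidates and update them by Bayes' rule on the second half. Predict with the average of the $n$ weight vectors held just before each update. This is the progressive mixture of [16, 17].

**More than two states.** For each pair, run both stages on the events whose outcome lies in that pair. Let $o_{ts}$ be the resulting odds of $t$ against $s$ for the new event, with $o_{ss}=1$. Combine them by the rule of Price et al. [18]:

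$$\hat\eta_s=\frac{v_s}{\sum_t v_t},\qquad v_s=\frac1{\sum_t o_{ts}}.\tag{4}$$

The procedure has no tuning parameters and runs in time polynomial in $N$, $T$ and $K$.

## Analysis

We use the benchmark and the measure of [1]. Let $\eta$ be the omniscient prediction, which is the posterior distribution of the state given everyone's signals. The *risk* of a prediction $\hat\eta$ is

$$\mathbb E\,KL(\eta,\hat\eta)=\mathbb E\sum_s\eta_s\log\frac{\eta_s}{\hat\eta_s},$$

where the expectation covers both the record and the new event. This equals the expected log loss of $\hat\eta$ minus that of $\eta$. By Pinsker's inequality, $KL(\eta,\hat\eta)\ge2(\eta_s-\hat\eta_s)^2$ for each $s$.

Under monotone reporting, each report determines the likelihood ratio of the underlying signal for its pair. Eq. (1) therefore gives the omniscient odds for that pair. The results are stated in terms of

$$\rho(N,T)=\min\Big\{1,\ \Big(\frac{N\log(eN)}{T}\Big)^{2/3}\Big\}.$$

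Throughout, $C$ and $c$ denote positive absolute constants whose values may change from line to line.

## Results

**Theorem 1.** *For all $N,T\ge1$ and $K\ge2$, every prior, every conditionally independent signal structure and all monotone reporting functions, the mechanism has risk at most $CK^{5/3}\rho(N,T)$.*

For two states the proof needs only that each $F_i$ is nondecreasing. It thus also covers reports that are rounded to whole tickets or pushed to 0 and 1. The benchmark is then the posterior given the reports, which is the best any aggregator can attain.

**Theorem 2.** *For all $N,T\ge1$ and $K\ge2$, and every method of aggregating these reports, there is an instance with risk at least $c\,\rho(N,T)/K$. The prior can be taken uniform and known. The forecasters can be taken to be Bayesian expected utility maximizers with state-independent utilities and absolute risk aversion between $0$ and $12/c_2$. The bound also holds for squared error.*

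For fixed $K$ and all sufficiently small $\varepsilon$, the number of events needed for risk $\varepsilon$ is therefore

$$T=\Theta\Big(\frac{N\log(eN)}{\varepsilon^{3/2}}\Big).\tag{5}$$

The instances of Theorem 2 can also be read as risk neutral people who underrate their evidence. On that reading the reports already equal their subjective beliefs, so no scheme for eliciting those beliefs can avoid the bound.

Table 1: Guarantees for Learned Aggregation

| Source | Reports assumed | Benchmark | Guarantee |
|---|---|---|---|
| [1] | Power distortion | Omniscient | Experimental evidence |
| [7] | Truthful | Bayesian, squared error | $\tilde O(1/\varepsilon^2)$ events |
| [8] | Calibrated, any correlation | Best fixed exponents | Regret $O(\sqrt T\log T)$ |
| This paper | Any increasing distortion | Omniscient, KL or squared error | $\Theta(N\log(eN)/\varepsilon^{3/2})$ events |

The rows concern different models. In particular, the bound of [7] does not depend on $N$, and Theorem 2 shows that no such bound is possible once risk attitudes are unknown.

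The form of Eq. (5) has an informal explanation. If the group has much information, the outcome is nearly certain and calibration errors matter little. In the hardest groups each member therefore holds information of order $1/N$. She may hold it as frequent weak signals, as rare strong ones, or at any of about $\log N$ scales in between. Her curve must be learned separately at each scale.

The last result explains why we ask about pairs.

**Theorem 3.** *Let $K\ge3$, and suppose one forecaster reports a single probability vector and is paid by the logarithmic rule, as in [1]. For every $T$ and every prediction method, there is an instance with a uniform prior and a concave increasing utility on which the risk exceeds $1/300$.*

## Conclusions

The two-stage idea of [1] can be carried out with no market and no model of risk attitudes. Recalibrating each person and multiplying the results approaches the omniscient prediction at the best possible rate in the size of the group and the length of the record.

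The guarantees are theoretical, and we have not optimized the constants or run experiments. They assume conditionally independent signals and behavior that is stable over time. The dependence on $K$ is polynomial, but our upper and lower bounds on it do not match.

## Appendices

### Appendix 1: Risk Attitudes and Monotone Reports

A forecaster with belief $b$ and strictly increasing utilities $u_1,u_0$ chooses $x$ to maximize

$$b\,u_1(c_1+c_2\log x)+(1-b)\,u_0(c_1+c_2\log(1-x)).$$

The first-order condition behind the following lemma is standard; see [3, 5].

**Lemma 1.**

- (a) Optimal reports are nondecreasing in $b$. They are strictly increasing if the utilities have positive derivatives and the optimum is interior for $0<b<1$. The optimum is always interior for concave utilities.
- (b) Let $\Lambda$ be continuous, odd and nondecreasing. There is a concave increasing $u=u_0=u_1$ for which a person with log odds $r+\Lambda(r)$ reports log odds $r$.

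**Proof:** (a) Raising $x$ strictly raises the first utility and strictly lowers the second. The gain from raising $x$ is thus strictly increasing in $b$, which gives monotonicity. At an interior optimum,

$$\log\frac b{1-b}=\log\frac x{1-x}+\log\frac{u_0'(c_1+c_2\log(1-x))}{u_1'(c_1+c_2\log x)},\tag{6}$$

so $x$ determines $b$. A concave, strictly increasing utility tends to $-\infty$ at $-\infty$, which rules out the endpoints.

(b) Set $u'=1$ below $c_1-c_2\log2$, and $u'(c_1+c_2\log\sigma(r))=e^{-\Lambda(r)}$ for $r\ge0$. The objective is strictly concave, and Eq. (6) gives the claim. ∎

Part (a) still gives monotone reporting when $b$ is any strictly increasing function of the correct posterior. For $u(z)=-e^{-\alpha z}$, Eq. (6) gives the exponent $\beta=1+\alpha c_2$.

### Appendix 2: The Loss on a Pair of States

Let $\ell(z)=\log(1+e^{-z})$. Take $\eta_s,\eta_t>0$ with $w=\eta_s+\eta_t\le1$, and let $L=\log(\eta_s/\eta_t)$. The weighted loss from using log odds $L-d$ is

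$$B(d)=w\,KL\big(\sigma(L),\sigma(L-d)\big)=w\log\frac{\eta_s+\eta_te^d}{w}-\eta_td.$$

**Lemma 2.**

- (a) If $d\ge0$, then $B(d)\le\eta_s\,\ell(L-d)\min(1,d)^2$.
- (b) If $d\le1$, then $\eta_s\eta_t(e^d-1-d)\le eB(d)$.
- (c) If $d>1$, then $\eta_s\log\frac{\eta_s+\eta_te^d}{w}\le6B(d)$.

**Proof:** We have $B(0)=0$ and

$$B'(r)=\frac{\eta_s\eta_t(e^r-1)}{\eta_s+\eta_te^r}=\eta_s(1-e^{-r})\,\sigma(r-L).$$

Also,

$$\int_0^d\sigma(r-L)\,dr=\ell(L-d)-\ell(L)=\log\frac{\eta_s+\eta_te^d}{w}.$$

For (a), this integral is at most $\ell(L-d)$, and also at most $d\,\sigma(d-L)\le d\,\ell(L-d)$. Combine this with $1-e^{-r}\le\min(1,d)$. For (b), the denominator of $B'(r)$ is at most $e$. For (c), the interval $[d/2,d]$ carries at least half of the integral, and on it $1-e^{-r}>1/3$. ∎

Part (a) extends by continuity to $\eta_t=0$, with the estimate $L-d$ held fixed.

### Appendix 3: Recalibrating One Forecaster

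Appendices 3 and 4 concern two states with prior probabilities $\pi_0,\pi_1$. Put

$$\tau=\pi_0\pi_1,\qquad J=1+\lfloor\log_4N\rfloor.$$

Then $\tau\le e^{-|F_0|}\le4\tau$ and $N<4^J\le4N$, and $J$ is of order $\log(eN)$.

We drop the index $i$ when discussing one forecaster. Let $M$ be the law of her report. The function $F$ is nondecreasing and may be infinite. The densities of the report with respect to $M$ in states 1 and 0 are

$$p=\sigma(F)/\pi_1,\qquad q=\sigma(-F)/\pi_0,$$

and $p+q\ge1$. Define her log likelihood ratio, her calibration error and her information by

$$f=F-F_0,\qquad \delta=\hat F-F,\qquad h=\int\min(f^2,1)(p+q)\,dM\le2.$$

The first lemma uses the min-max formula with a maximal inequality, a classical approach to isotonic regression [10].

**Lemma 3.** If $0<\Delta\le\min(1,z-y)$, then

$$\mathbb E\,M\{F\le y,\ \hat F\ge z\}\le\frac{Ce^{|y|}}{n\Delta^2}\exp\Big(-\frac{\Delta e^z}{8(1+e^y)}\Big).$$

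The same bound holds for $\{F\ge-y,\ \hat F\le-z\}$.

**Proof:** Let $I=\{F\le y\}$, a lower interval. Fix $x\in I$ and condition on the reports in the first half. List those lying in $I$ in decreasing order, and let $k_x$ of them be at least $x$. Give each the increment $+1$ if its outcome is 1 and $-e^{y+\Delta}$ otherwise. Let $S_k$ be the partial sums.

In Eq. (2), choose $v$ to be the largest of $x$ and the listed reports. If $\hat F(x)\ge z$, then some $u\le x$ satisfies $n_1[u,v]+1\ge e^z(n_0[u,v]+1)$. Hence $S_k\ge e^z-1$ for some $k\ge k_x$.

Put $o=e^y$ and $\lambda=\Delta/(8(1+o))$. The increments are independent, and each outcome has odds at most $o$. Use $e^\lambda\le1+\lambda+\lambda^2$ and $e^{-a}\le1-a+a^2/2$ for $a\ge0$. The moment generating function of an increment at $\lambda$ is then at most

$$\frac{oe^\lambda+e^{-\lambda oe^\Delta}}{1+o}\le1-\frac{o\lambda}{1+o}\big(\Delta-4\lambda(1+o)\big)=1-\zeta,$$

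where

$$\zeta=\frac{o\Delta^2}{16(1+o)^2}\ge\frac{e^{-|y|}\Delta^2}{64}.$$

Thus $e^{\lambda S_k}(1-\zeta)^{-k}$ is a nonnegative supermartingale starting at 1. By Ville's maximal inequality, the conditional probability that $\hat F(x)\ge z$ is at most $e^{-\lambda(e^z-1)}(1-\zeta)^{k_x}$.

The count $k_x$ is binomial with success probability $s(x)=M(I\cap[x,\infty))$, so $\mathbb E(1-\zeta)^{k_x}\le e^{-n\zeta s(x)}$. Since $M\{x\in I:s(x)\le s\}\le s$ for all $s$, the integral of this bound over $I$ is at most $1/(n\zeta)$.

The second claim follows in the same way, with the order reversed and the outcomes exchanged, by fixing $u$ in Eq. (2). ∎

Cutting an interval into pieces of length at most $\Delta/2$ gives a useful consequence. If $I\subset[-b,b]$ is an interval of length $l$ and $0<\Delta\le1$, then

$$\mathbb E\,M\{F\in I,\ |\delta|>\Delta\}\le C\Big(1+\frac l\Delta\Big)\frac{e^b}{n\Delta^2}.\tag{7}$$

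We measure calibration error by

$$D=\begin{cases}e^{-3|F|/4}\,\delta^2&\text{if }|\delta|\le1,\\ e^{-3|F|/4+3|\delta|}&\text{if }|\delta|>1\text{ and }\delta F\ge0,\\ e^{-(3/4)\,\mathrm{sign}(F)\hat F}&\text{if }|\delta|>1\text{ and }\delta F<0.\end{cases}$$

This quantity is finite, is unchanged when the states are exchanged, and satisfies $D\ge e^{-3|F|/4}\min(\delta^2,1)$. The exponent $3/4$ is chosen to exceed $2/3$, which makes the series below converge.

**Lemma 4.**

$$\mathbb E\int D\,dM\le C\Big[\frac{\tau^{-1/4}J}{n}+\frac{J^{2/3}h^{1/3}+N^{-1/3}}{n^{2/3}}\Big].$$

**Proof:** Call a report *weak* if $|f|\le1$ and *strong* otherwise. The strong reports have mass at most $h$. We use the identities

$$\min(\delta^2,1)=\int_0^12\Delta\,\mathbf 1\{|\delta|>\Delta\}\,d\Delta,\qquad\int_0^\infty2\Delta\min\Big(\mu,\frac a{\Delta^3}\Big)d\Delta=3\mu^{1/3}a^{2/3}.\tag{8}$$

*Strong reports with $|\delta|\le1$.* Apply Eqs. (7) and (8) to each range $F\in[j,j+1)$. The total contribution is at most

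$$C\sum_{j\in\mathbb Z}e^{-3|j|/4}h^{1/3}(e^{|j|}/n)^{2/3}\le Ch^{1/3}n^{-2/3}.$$

*Weak reports with $|\delta|\le1$.* Here $e^{|F|}$ is of order $1/\tau$. Form the blocks $\{2^{-j-1}<|f|\le2^{-j}\}$ for $0\le j<J$, and a last block $\{|f|\le2^{-J}\}$ with index $J$. Let $\mu_j$ be their masses.

Fix $\Delta$. In a block with $2^{-j}\ge\Delta$, the expected mass with $|\delta|>\Delta$ is at most $\min(\mu_j,\,C2^{-j}/(n\tau\Delta^3))$. The remaining blocks exist only if $\Delta>2^{-J}$. They all lie in $\{|f|\le\Delta\}$, so together they contribute mass at most $C/(n\tau\Delta^2)$. By Eq. (8), the total contribution is at most

$$C\tau^{3/4}\Big[\frac J{n\tau}+(n\tau)^{-2/3}\sum_{j=0}^J(\mu_j4^{-j})^{1/3}\Big].$$

We have $\sum_{j<J}\mu_j4^{-j}\le4h$ and $4^{-J}\le1/N$. By Hölder's inequality, the sum is at most $J^{2/3}(4h)^{1/3}+N^{-1/3}$.

*Reports with $|\delta|>1$.* By symmetry take $\delta>1$. Let $z$ be $\hat F$ rounded down to a multiple of $1/2$. If $F\ge0$, let $y$ be $F$ rounded up to a multiple of $1/2$. If $F<0$, let $y=\min(z-\frac12,0)$. Put $t=z-y$. In both cases

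$$F\le y,\qquad t\ge\tfrac12,\qquad|y|\le|F|+\tfrac12,\qquad D\le Ce^{-3|y|/4+3t}.$$

Moreover, $y<0$ occurs only with $t=1/2$. By Lemma 3 with $\Delta=1/2$, the reports assigned to $(y,t)$ therefore have expected mass at most $Ce^{|y|}n^{-1}\exp(-e^t/32)$.

For strong reports this mass is also at most $h$. Using $\min(a,b)\le a^{1/3}b^{2/3}$ and summing over $(y,t)$ gives $Ch^{1/3}n^{-2/3}$.

For weak reports only $|y|\le|F_0|+2$ occurs. Summing directly gives $Ce^{|F_0|/4}/n\le C\tau^{-1/4}/n$. ∎

### Appendix 4: Products of Recalibrated Reports

Fix the first half of the record, and define

$$\tilde D_i=\tau^{-3/4}D_i,\qquad a_i=\int\tilde D_i\,dM_i,\qquad A=\sum_ia_i,\qquad H=\sum_ih_i.$$

Let $W_i=\{|f_i|\le1,\ |\delta_i|\le1\}$ and $m_i=\int_{W_i}\delta_i\,dM_i$, so that $|m_i|\le1$. Put

$$\hat L=F_0+\sum_i\big(\hat F_i(X_i)-F_0-m_i\big).$$

The next lemma shows that calibration errors add, and that their total is discounted by the information of the group.

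**Lemma 5.** At least one of the predictors $\sigma(\hat L)$ and $\sigma(F_0)$ has expected KL distance from $\sigma(L)$ at most $C\tau^{3/4}A/(1+H)$.

**Proof:** By Lemma 2(a), the expected distance for $\sigma(\hat L)$ is at most

$$\pi_1\,\mathbb E\Big[\ell(\hat L)\min\big(1,(L-\hat L)_+\big)^2\ \Big|\ Y=1\Big]\tag{9}$$

plus the same expression with the states exchanged. The construction is symmetric, so it suffices to bound (9).

*Step 1: product measures.* For $\gamma\in\{1/4,3/4\}$ define

$$b_\gamma=\pi_1^{1-\gamma}\pi_0^\gamma\ge\tau^{3/4},\qquad g=p\,e^{-\gamma(\hat F-F_0)}=\frac{\sigma(F)e^{-\gamma\hat F}}{b_\gamma},\qquad d\nu=e^{\gamma m}g\,dM.$$

Where $F$ is finite, $g=p^{1-\gamma}q^\gamma e^{-\gamma\delta}$. Since $\ell(z)\le e^{-\gamma z}/\gamma$, any functions $U_i$ of the individual reports satisfy

$$\pi_1\mathbb E\Big[\ell(\hat L)\Big(\sum_iU_i\Big)^2\ \Big|\ Y=1\Big]\le4b_\gamma\int\Big(\sum_iU_i\Big)^2\prod_id\nu_i.\tag{10}$$

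We are free to choose a different $\gamma$ for different parts of the error.

On $\{|f|\le1\}$, both $p$ and $q$ equal $1+O(|f|)$ uniformly in the prior, and $\tilde D\ge c\min(\delta^2,1)$. Consequently,

$$m^2\le\int_W\delta^2dM\le Ca,\qquad\int_{W^c}(p+q)\,dM\le h+Ca.\tag{11}$$

*Step 2: pointwise bounds.* Let $G_{3/4}=\{F>0\}$ and $G_{1/4}=\{F\le0\}$. For $\delta<0$ we claim that

$$g\min(\delta^2,1)\le\frac{CD}{b_\gamma}\ \text{ on }G_\gamma,\qquad g\min(|\delta|,1)\le\frac{CD^{1/3}}{b_\gamma}\ \text{ off }G_\gamma.\tag{12}$$

To check this, note that $b_\gamma g\le e^{-\gamma\hat F}$ if $F>0$, and $b_\gamma g\le e^{-(1-\gamma)|F|+\gamma|\delta|}$ if $F\le0$. Comparing with the definition of $D$ gives both bounds. For the second we also use $|\delta|\le|\delta|^{2/3}$ when $|\delta|\le1$.

Let $\varphi=(g-p^{1-\gamma}q^\gamma)_+$. It vanishes unless $\delta<0$, and then $\varphi\le g\min(|\delta|,1)$. There are three cases.

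- On $G_\gamma$ with $\delta<-1$, Eq. (12) gives $\varphi\le C\tilde D$.
- On $G_\gamma$ with $-1\le\delta<0$, we have $g\le C(p+q)$, so $\varphi^2\le g\cdot g\delta^2\le C(p+q)\tilde D$.
- Off $G_\gamma$, we have $\varphi\le C\tilde D^{1/3}(p+q)^{2/3}$. For $\gamma=1/4$ this holds because $b_\gamma=\tau^{1/4}\pi_1^{1/2}$, and $F>0$ implies $\pi_1^{-1/2}\le\pi_1^{-2/3}\le(2p)^{2/3}$. For $\gamma=3/4$ use $\pi_0$ and $q$ instead.

By Young's inequality, for every $\epsilon>0$,

$$\varphi\le\epsilon(p+q)+C_\epsilon\tilde D.\tag{13}$$

Together with Eq. (11), this gives $\nu(W^c)\le C(h+a)$.

*Step 3: total mass.* The quantity $(1-\gamma)p+\gamma q-p^{1-\gamma}q^\gamma$ equals $p+q$ times a continuous function of $f\in[-\infty,\infty]$. That function is positive for $f\ne0$ and has a nonzero quadratic term at 0. Hence, for an absolute constant $c_0>0$,

$$\int p^{1-\gamma}q^\gamma dM\le1-c_0h.$$

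On $W$ we have $g-p^{1-\gamma}q^\gamma=-\gamma\delta+O(|f||\delta|+\delta^2)$. Integrate this over $W$, using $|f||\delta|\le\epsilon f^2+\delta^2/\epsilon$, and use Eqs. (11) and (13) on $W^c$. For a small enough absolute $\epsilon$,

$$\int g\,dM\le1-\tfrac12c_0h-\gamma m+Ca.$$

Since $1+z\le e^z$, the factor $e^{\gamma m}$ cancels the linear term:

$$\int d\nu\le\exp(-\tfrac12c_0h+Ca).\tag{14}$$

*Step 4: three parts of the error.* Define

$$\xi=\delta\mathbf 1_W-m,\qquad\chi^\gamma=\min(1,|\delta|)\,\mathbf 1\{\delta<0\}\,\mathbf 1_{W^c\cap G_\gamma}.$$

Because $L-\hat L=-\sum_i(\delta_i-m_i)$,

$$\min\big(1,(L-\hat L)_+\big)^2\le3\Big[\Big(\sum_i\xi_i\Big)^2+\Big(\sum_i\chi_i^{1/4}\Big)^2+\Big(\sum_i\chi_i^{3/4}\Big)^2\Big].$$

For $\chi^\gamma$ we use the measure with the same $\gamma$. For $\xi$ we use $\gamma=1/4$ if $\pi_1\le\pi_0$ and $\gamma=3/4$ otherwise, so that $b_\gamma\le\sqrt2\,\tau^{3/4}$. We claim that each of these three functions $U$ satisfies

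$$b_\gamma\int U^2d\nu\le C\tau^{3/4}a,\qquad b_\gamma\Big(\int U\,d\nu\Big)^2\le C\tau^{3/4}a(h+a).\tag{15}$$

For $\chi^\gamma$, the first bound is Eq. (12). The second follows from the Cauchy–Schwarz inequality and $\nu(W^c)\le C(h+a)$.

For $\xi$, the density of $\nu$ on $W$ is $1+O(|f|+|\delta|+|m|)$, and $\xi=-m$ off $W$. Also $m^2(h+a)\le Ca$, by Eq. (11), $h\le2$ and $|m|\le1$. These facts give $\int\xi^2d\nu\le Ca$. Since $\int\xi\,dM=0$, we further have

$$\Big|\int\xi\,d\nu\Big|\le C\int_W(|\delta|+|m|)(|f|+|\delta|+|m|)\,dM+C|m|(h+a)\le C\sqrt{a(h+a)}.$$

This proves Eq. (15).

*Step 5: summation.* Expand the square on the right of Eq. (10). Each term contains the total masses of all but at most two of the $\nu_i$. By Eq. (14) and $h_i\le2$, their product is at most $Ce^{-c_0H/2+CA}$. Eq. (15) and the Cauchy–Schwarz inequality now bound (9) by

$$C\tau^{3/4}A\,(1+H+A)\,e^{-c_0H/2+CA}.$$

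Choose an absolute $c_*>0$ so small that the exponent is at most $1-c_0H/4$ whenever $A\le c_*(1+H)$. In that case the display is at most $C\tau^{3/4}A/(1+H)$.

Otherwise use $\sigma(F_0)$. Its expected distance is at most the entropy of the prior, which is at most $C\tau^{3/4}\le C\tau^{3/4}A/(c_*(1+H))$. ∎

### Appendix 5: Proof of the Upper Bound

**Two states.** Condition on the first half of the record. On the second half, the cumulative log loss of the Bayes mixture exceeds that of any candidate in Eq. (3) by at most $\log(4n^3+2)$. Take expectations, divide by $n$, and use the convexity of log loss. The risk of Stage 2 is then at most that of the best candidate plus $Cn^{-2/3}$.

Rounding an intercept to the grid costs at most $1/n$, since $\ell$ is 1-Lipschitz. Clipping $F_0$ to $[-n^2,n^2]$ costs at most $\ell(n^2)\le1/n$. So some candidate is within $2/n$ of the predictor $\sigma(F_0)$.

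If $n\tau<NJ$, that candidate suffices, because the risk of $\sigma(F_0)$ is at most $C\tau^{3/4}\le C\min(1,NJ/n)^{2/3}$.

If $n\tau\ge NJ$, then $N\le n$ and $|F_0|\le\log n$. The intercept of $\hat L$ is $-(N-1)F_0-\sum_im_i$, which has absolute value at most $N(1+\log n)\le n^2$. Thus both predictors of Lemma 5 are matched by candidates. Sum Lemma 4 over forecasters, using $\sum_ih_i^{1/3}\le N^{2/3}H^{1/3}$ and $\tau\ge NJ/n$:

$$\mathbb E\,\tau^{3/4}A\le C\Big[\Big(\frac{NJ}n\Big)^{3/4}+(1+H^{1/3})\Big(\frac{NJ}n\Big)^{2/3}\Big].$$

The number $H$ does not depend on the record. Dividing by $1+H$ proves the theorem for $K=2$.

**More than two states.** Let $B_{st}$ be $\eta_s+\eta_t$ times the KL distance between the true and the estimated distributions on $\{s,t\}$.

**Lemma 6.** The prediction of Eq. (4) satisfies $KL(\eta,\hat\eta)\le12\sum_{s<t}B_{st}$.

**Proof:** By continuity we may assume that all $\eta_s$ are positive. Let $V=\sum_sv_s$. Since $o_{ts}o_{st}=1$, the arithmetic-geometric mean inequality gives

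$$V=\sum_{s,t}v_s^2o_{ts}\ge\sum_{s,t}v_sv_t=V^2.$$

So $V\le1$, a known property of reciprocal matrices [19], and $\hat\eta_s\ge v_s$.

Put $d_{ts}=\log(\eta_so_{ts}/\eta_t)=-d_{st}$. By antisymmetry, $\sum_{s,t}\eta_s\eta_td_{ts}=0$. Hence

$$KL(\eta,\hat\eta)\le\sum_s\eta_s\Big[\log\sum_t\eta_te^{d_{ts}}-\sum_t\eta_td_{ts}\Big].$$

Fix $s$, let $S=\{t:d_{ts}>1\}$, and let $Z=\sum_{t\notin S}\eta_te^{d_{ts}}+\sum_{t\in S}\eta_t$. Then $Z\ge\eta_s+\eta_t$ for each $t\in S$. Therefore

$$\log\sum_t\eta_te^{d_{ts}}\le(Z-1)+\sum_{t\in S}\log\Big(1+\frac{\eta_t(e^{d_{ts}}-1)}{\eta_s+\eta_t}\Big).$$

The summand for $s$ is thus at most

$$\sum_{t\notin S}\eta_s\eta_t(e^{d_{ts}}-1-d_{ts})+\sum_{t\in S}\eta_s\log\frac{\eta_s+\eta_te^{d_{ts}}}{\eta_s+\eta_t}.$$

By Lemma 2(b) and (c), this is at most $6\sum_{t\ne s}B_{st}$. ∎

Let $w_{st}=P(Y\in\{s,t\})$. The number $T_{st}$ of events used for this pair is binomial, so $\mathbb E(T_{st}+1)^{-1}\le1/(Tw_{st})$. The two-state bound and Jensen's inequality give

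$$\mathbb E B_{st}\le Cw_{st}\min\Big\{1,\Big(\frac{NJ}{Tw_{st}}\Big)^{2/3}\Big\}\le Cw_{st}^{1/3}\rho(N,T).$$

Since $\sum_{s<t}w_{st}=K-1$, Hölder's inequality gives $\sum_{s<t}w_{st}^{1/3}\le K^{5/3}$. Lemma 6 completes the proof of Theorem 1. ∎

### Appendix 6: Proof of the Lower Bound

We use Assouad's hypercube method [20] on $J$ scales at once. Logarithmic factors from multiple scales also appear in entropy bounds for monotone cones [21]. We first take $K=2$ with a uniform prior.

**The instances.** Let $k=\lceil(T/(NJ))^{1/3}\rceil$. For $1\le j\le J$ and $0\le l<k$, set

$$r_{jl}=2^{-j}(1+l/k),\qquad\Delta_j=2^{-j}/k,\qquad w_j=\frac{4^j}{8NJk}.$$

Each forecaster independently draws a magnitude. It equals $r_{jl}$ with probability $w_j$, and is zero otherwise. These probabilities are valid because $\sum_jkw_j\le2/(3J)$.

For hidden bits $\omega_{ijl}\in\{0,1\}$, define odd functions $f_i$ by

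$$f_i(r_{jl})=2r_{jl}+\omega_{ijl}\Delta_j.$$

A nonzero magnitude $r$ receives a sign, which points to the true state with probability $\sigma(f_i(r))$. The signed value $r_i$ is the signal. Its true log odds are $f_i(r_i)$, and

$$|f_i(r_i)|\le3|r_i|\le3,\qquad\sum_i\mathbb E\,r_i^2\le\tfrac12.$$

The level following $r_{jl}$ is $r_{jl}+\Delta_j$. So $\Lambda_i(r)=f_i(r)-r$ is nondecreasing on the levels. Interpolate it linearly and keep it constant beyond the largest level. Its slope then lies in $[0,3]$.

By Lemma 1(b), a concave utility makes forecaster $i$ report log odds exactly $r_i$. Its absolute risk aversion is $\Lambda_i'(r)/(c_2\sigma(-r))\le12/c_2$ on the range where $\Lambda_i$ varies, and zero elsewhere.

**The bits remain uncertain.** Give the bits independent uniform priors. Each factor in the likelihood of the record involves at most one bit, so they remain independent given the record. Let $V_{ijl}$ be their posterior variances.

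Flipping one bit changes the law of the record by a KL distance of at most

$$\frac{Tw_j\Delta_j^2}8=\frac T{64NJk^3}\le\frac1{64}.$$

The total variation distance is therefore below $1/2$. If $P_0,P_1$ are the two laws, with the other bits fixed, then

$$\mathbb EV_{ijl}=\frac12\sum\frac{P_0P_1}{P_0+P_1}\ge\frac14\sum\min(P_0,P_1)\ge\frac18.\tag{16}$$

**Uncertain bits cause error.** Let $\mu$ be the law of $(r_1,\dots,r_N)$ with the same magnitudes but independent fair signs. Put $L=\sum_if_i(r_i)$. The true law of the reports has density

$$\frac{\cosh(L/2)}{\prod_i\cosh(f_i(r_i)/2)}\ge\exp\Big(-\frac98\sum_ir_i^2\Big)$$

with respect to $\mu$. The right side does not depend on the bits. The average squared error of any method is thus at least

$$\mathbb E\int e^{-\frac98\sum_ir_i^2}\ \mathrm{Var}\big(\sigma(L)\mid\text{record}\big)\,d\mu,\tag{17}$$

where the variance is over the bits, with the new reports fixed.

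For independent bits, the variance of a function is at least the sum of the variances of its conditional means given each bit. Suppose $|r_i|=r_{jl}$, and let $L_{-i}=L-f_i(r_i)$. Since $\sigma'(z)\ge e^{-|z|}/4$, the term belonging to $\omega_{ijl}$ is at least

$$V_{ijl}\Big(\frac{\Delta_j}{4e^3}\,\mathbb E\big[e^{-|L_{-i}|}\mid\text{record}\big]\Big)^2\ge c\,V_{ijl}\Delta_j^2\exp\Big(-2\,\mathbb E\big[|L_{-i}|\mid\text{record}\big]\Big).$$

Under $\mu$, for every value of the bits, $L_{-i}$ has mean zero and variance at most $9/2$. Integrate over the other reports and apply Jensen's inequality. The exponential factors, including the one in (17), then average to at least an absolute constant. By Eq. (16), expression (17) is at least

$$c\sum_{i,j,l}w_j\Delta_j^2=\frac c{8k^2}\ge c'\rho(N,T).$$

Some value of the bits attains this average, and Pinsker's inequality transfers the bound to KL risk.

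For $K>2$, use the construction on states 1 and 2. Let every signal reveal whether $Y\in\{1,2\}$, and reveal $Y$ if it is not. When both states of a pair are excluded, let the report be $1/2$. The other pairs and the other events then carry no information about the bits. The new event lies in $\{1,2\}$ with probability $2/K$, which proves Theorem 2. ∎

### Appendix 7: A Single Report on Three or More States

Let $m=2T$, and choose $x_1<y_1<\dots<x_m<y_m$ in $[0.4,0.45]$. The report of type $j$ has entries $x_j$ and $y_j$, with the remaining mass split equally among the other states.

For hidden bits $\omega_j$, choose a continuous nondecreasing function $G$ with

$$G=1\text{ on }[0,0.2],\qquad G(x_j)=8^j,\qquad G(y_j)=2^{1+\omega_j}\,8^j\,x_j/y_j.$$

This is possible because $8^j<G(y_j)<8^{j+1}$. Define a concave utility by $u'(c_1+c_2\log v)=1/G(v)$. By the first-order conditions, a vector $(v_s)$ is the unique optimal report for the belief proportional to $(v_sG(v_s))$.

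Let the signal consist of a uniform type and a uniform permutation of the states. Given the signal, draw the outcome from the corresponding permuted belief. The prior is then uniform, and the law of the reports does not depend on the bits.

The state assigned $y_j$ has true probability

$$\frac{2^{1+\omega_j}}{1+2^{1+\omega_j}+\zeta_j},\qquad\zeta_j=\frac{1-x_j-y_j}{8^jx_j}\le\frac1{16}.$$

The two possible values differ by more than $0.12$.

Draw the bits independently and uniformly. With probability at least $1/2$, the type of the new event is absent from the record, and its bit is then still uniform. In that case the mean squared error on this state is at least $0.06^2$. By Pinsker's inequality, the average risk is at least $\frac12\cdot2\cdot0.06^2>1/300$. This proves Theorem 3. ∎
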